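\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,times}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{quest}[Thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\def\bn{\operatorname{bn}}
\def\sg{\operatorname{sg}}
\def\n{\operatorname{n}}
\numberwithin{equation}{section}

\begin{document}
\title{Binding numbers, bridge numbers and lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the binding number of any overtwisted contact structure on a closed 3--manifold lies between $b+1$ and $4b+1$, where $b$ is the least bridge number of an integral surgery presentation of the manifold. We also show that these binding numbers are bounded on a family of lens spaces if and only if the lens spaces have continued fraction expansions of bounded length. It follows that Heegaard genus, surgery number and norm, even taken together, do not bound the binding number.
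\end{abstract}

\maketitle

\section{Introduction}

Giroux's correspondence \cite{Gi} allows one to measure a contact structure $\xi$ on a closed oriented 3--manifold $M$ by the size of the open books that support it. Etnyre and Ozbagci \cite{EO} introduced three such measures. The {\em support genus} $\sg(\xi)$ is the least genus of a page, the {\em binding number} $\bn(\xi)$ is the least number of boundary components of a page of that genus, and the {\em norm} $\n(\xi)$ is the least value of $-\chi$ on a page. Overtwisted structures have support genus zero \cite{Et}.

The main theorem of \cite{EO} bounds the binding number of an overtwisted structure on $M$ in terms of its Euler class, and it is asked there whether some bound depends on $M$ alone. Lekili \cite{Le} computed all the binding numbers on $S^3$; the largest is four. Baldwin and Etnyre \cite{BE} gave bounds that are uniform over certain families of rational homology spheres. Our first result determines the binding number of every overtwisted structure up to a factor of four. Let $b(M)$ be the least bridge number of a nonempty link in $S^3$ on which an integral surgery gives $M$.

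\begin{Main}\label{A}
Every overtwisted contact structure $\xi$ on a closed, connected, oriented 3--manifold $M$ satisfies
\[
b(M)+1\leq \bn(\xi)\leq 4b(M)+1.
\]
\end{Main}

In particular the Euler class is not needed. For example, $\bn(\xi)\leq 9$ for all overtwisted structures on all integral surgeries on two-bridge links.

The Heegaard genus of $M$ is at most $b(M)$, and one would most like a bound in terms of the genus. There is none, even in genus one, and we can say exactly where it fails. The {\em length} $\ell(L)$ of a lens space $L=L(p,q)$ is the least number of terms in a continued fraction for $p/q$ with integer entries of arbitrary signs.

\begin{Main}\label{B}
There is a function $f$ tending to infinity such that every planar open book of a lens space $L$ has at least $f(\ell(L))$ binding components. Every overtwisted contact structure $\xi$ on $L$ satisfies
\[
f(\ell(L))\leq \bn(\xi)\leq \ell(L)+4.
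\]
\end{Main}

Tight structures on lens spaces are planar \cite{Sc}, so the lower bound applies to them as well. Farkas \cite{F} has given lower bounds for tight structures on $L(p,1)$, using their Stein fillings. Another lower bound for the binding number of a planar structure is the integral surgery number. Daemi, Liu and Miller Eismeier \cite{DLM} showed that this is unbounded on homology spheres, and Golla and Kegel \cite{GK} found lens spaces on which it equals three. Theorem~\ref{B} cannot be obtained from surgery numbers, as the next statement shows.

\begin{Main}\label{C}
There are overtwisted contact structures $\xi_i$ on lens spaces, each of which is an integral surgery on a torus knot, such that $\n(\xi_i)$ is bounded and $\bn(\xi_i)\to\infty$.
\end{Main}

Thus the gap in the inequality $\n(\xi)\leq 2\sg(\xi)+\bn(\xi)-2$ of \cite{EO} can be arbitrarily large. Baldwin and Etnyre \cite{BE} showed that the gap can be positive and asked whether it is unbounded.

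Most of the paper concerns the lower bound in Theorem~\ref{B}. The proof is by contradiction and gives no estimate for $f$. It uses Gabai's thin position \cite{Ga}, parallel arcs in the manner of Gordon and Litherland \cite{GL}, and an Euler characteristic count of the kind used to bound distances by Bachman and Schleimer \cite{BS} and by Johnson \cite{J}. The way we compare the two sides of a surface is modelled on work of Li \cite{Li} and of Masur and Schleimer \cite{MS}.

Section~\ref{ob} fixes conventions and Section~\ref{pf} identifies the plane field of a planar open book. The upper bounds are proved in Section~\ref{planar}. Section~\ref{temp} sets up an induction for the lower bound, Section~\ref{thin} puts a Heegaard surface in good position, and Section~\ref{lens} completes the proofs. Some questions are collected at the end.

\section{Open book decompositions}\label{ob}

\subsection{Planar open books and pure braids}
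Mapping classes are always taken relative to the boundary. The mapping class group of a disk with $n$ holes is the group of framed pure braids on $n$ strands. The open book with a given monodromy lives on the result of surgery on the closure of that framed braid; see \cite[Section~2]{Le}. A right-handed Dehn twist about a curve adds $1$ to the framings and to the pairwise linking numbers of the strands it encloses.

We use two facts from contact topology. Overtwisted structures that are homotopic as plane fields are isotopic \cite{El1}. If the monodromy sends some arc strictly to its left at an endpoint, then the supported structure is overtwisted \cite{HKM}.

\subsection{Slopes, arcs and curves}
The Farey graph of a torus has the slopes as vertices, two being adjacent when their intersection number $\Delta$ is one. We write $d$ for its distance. If a lens space $L$ is the union of solid tori with meridians $\mu_1,\mu_2$, then $\ell(L)=d(\mu_1,\mu_2)$, and $L$ is an integral surgery on a linear chain of $\ell(L)$ unknots.

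A Seifert fibered solid torus has at most one singular fiber, and the complement of a neighborhood of its core is a fibered $T^2\times I$. Hence the distance between its meridian and its fiber can be measured on the boundary of that neighborhood. It equals one when there is no singular fiber.

For a planar surface with at least four boundary components, $d$ also denotes distance in the arc and curve graph. The vertices are the essential arcs and the essential non-peripheral curves, and edges record disjointness. Endpoints of arcs may slide along the boundary. A bound on the intersection number $\iota(x,y)$ gives a bound on $d(x,y)$. The mapping class group has finitely many orbits of vertices and of edges.

\section{Invariants of plane fields}\label{pf}

Let $X$ be obtained from $D^4$ by attaching 2--handles, with $\partial X=M$. Let $X^\circ$ be $X$ minus a ball, with the opposite orientation, viewed as a cobordism from $M$ to $S^3$. It is built from $S^3\times I$ by attaching 2--handles. By obstruction theory, for each characteristic $c\in H^2(X;\Z)$ there is an almost complex structure on $X^\circ$ with Chern class $c$ that induces the standard plane field on $S^3$, and it is unique up to homotopy. Let $\zeta(X,c)$ be the homotopy class of the plane field it induces on $M$.

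Since $H_1(X)=0$, every spin$^c$ structure on $M$ extends over $X$. Plane fields with the same spin$^c$ structure differ by connected sum with a plane field on $S^3$, and those are classified by $d_3\in\Z+\frac12$; see \cite{Go}. So every plane field on $M$ is homotopic to $\zeta(X,c)\#\zeta_0$ for some $c$ and some $\zeta_0$ on $S^3$. If $X_0$ is another such handlebody and $\partial X_0=S^3$, then attaching its handles first gives
\begin{equation}\label{sum}
\begin{aligned}
\zeta(X\natural X_0,c+c_0)&=\zeta(X,c)\#\zeta(X_0,c_0),\\
d_3(\zeta(X_0,c_0))&=-\tfrac12+\tfrac14\bigl(c_0^2-3\sigma(X_0)+2b_2(X_0)\bigr).
\end{aligned}
\end{equation}
The second line holds because $d_3$ changes by $\frac14(c_1^2-3\sigma-2\chi)$ across the almost complex cobordism $X_0^\circ$.

\begin{Lem}\label{field}
Let $X$ be the trace of surgery on the closure of a framed pure braid with framings $a_1,\dots,a_n$. Let $h_j\in H_2(X)$ be the classes of the handles, coherently oriented as in the proof. The corresponding open book supports a contact structure in the class $\zeta(X,c)$, where $c(h_j)=-a_j$.
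\end{Lem}

\begin{proof}
As in \cite{El2}, attach 2--handles to $M\times I$ along the $n$ inner binding components, with the page framing. The new boundary is $S^3$ with its disk open book, and the belt circles form the closed braid. So this cobordism is $X^\circ$.

Near a binding component the open book looks like the boundary of $\Sigma\times D^2$, where $\Sigma$ is the page. The contact planes are homotopic to the complex tangencies of the product structure there, and to the tangent planes of the pages elsewhere. In this model a handle simply caps off a boundary component of $\Sigma$. Hence the almost complex structure extends over the handles, with complex cocores, and it induces the standard plane field on $S^3$.

Orient $h_j$ by the $j$th cocore. The boundary of the cocore is a closed 1--braid, so it has self-linking number $sl=-1$. The square of $h_j$ in $X^\circ$ is $-a_j$. The adjunction formula gives $c(h_j)=\chi(D^2)+sl-a_j=-a_j$.
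\end{proof}

\section{Planar open books}\label{planar}

Theorem~\ref{A} follows from two constructions with framed braids. For $n=0$ the first one recovers Lekili's bound \cite{Le}, and the two families of braids it uses are of the same kind as his.

\begin{Lem}\label{three}
If $M$ is surgery on the closure of a framed pure $n$--braid, then $\bn(\xi)\leq n+4$ for every overtwisted $\xi$ on $M$.
\end{Lem}

\begin{proof}
Fix $v\in\Z^n$, $k\in\Z$ and $\e=\pm1$. Add three strands $x,y,z$ on the right of the braid, with framings $k,\e,\e$. Let $x$ wind $v_j$ times around the $j$th old strand. Then insert $-\e$ full twists between $x$ and $y$, followed by $-\e$ full twists between $y$ and $z$. The linking matrix of the new strands is
\[
A=\begin{pmatrix} k&-\e&0\\ -\e&\e&-\e\\ 0&-\e&\e\end{pmatrix}.
\]
Sliding $y$ over $z$ splits off $z$ and turns $y$ into a $0$--framed meridian of $x$, with class $u=h_y+h_z$. Slides over this meridian unlink the old components from $x$. So the new trace is $X\natural X_0$, where $X$ is the old trace, $\partial X_0=S^3$, and $X_0$ has intersection form $A$, of signature $\e$. The $j$th handle of $X$ has class $h_j+\e v_ju$.

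The Chern class of Lemma~\ref{field} takes the value $-2\e$ on $u$, hence the value $-a_j-2v_j$ on the $j$th handle of $X$. As $v$ varies we get every characteristic class of $X$. The solution of $Aw=(k,\e,\e)$ is $w=(-2,-3k\e,1-3k\e)$, so the restriction $c_0$ to $X_0$ has $c_0^2=\e-8k$. By \eqref{sum},
\[
d_3(\zeta(X_0,c_0))=1-\tfrac{\e}{2}-2k,
\]
which takes every value in $\Z+\frac12$. Thus these open books realize all homotopy classes of plane fields on $M$.

It remains to see that they are overtwisted. Let $\alpha$ be the straight arc from the hole $z$ to the outer boundary. Let $t_z$ be the Dehn twist about that hole, and $t_{yz}$ the twist about the curve enclosing $y$ and $z$. The monodromy is $t_z^{2\e}\circ t_{yz}^{-\e}\circ\rho$, where $\rho$ fixes $\alpha$. If $\e=1$ it sends $\alpha$ strictly to the left at the outer endpoint. If $\e=-1$, consider the endpoint on $z$. The twist $t_{yz}$ fixes an arc $\beta$ from $z$ to $y$, so $\alpha$ and $t_{yz}(\alpha)$ lie between the same two consecutive arcs $t_z^{j}(\beta)$. Hence $t_z^{-2}t_{yz}(\alpha)$ is strictly to the left of $\alpha$.
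\end{proof}

\begin{Lem}\label{plat}
An integral surgery on a link with $m$ components and $b$ bridges is surgery on the closure of a framed pure braid with $4b-m-2$ strands.
\end{Lem}

\begin{proof}
Number the points of the link on the bridge sphere so that each component runs through a block of consecutive numbers in order, with the upper bridges joining $2i-1$ to $2i$. Both bridge pairings are then realized by planar systems of caps, and the link consists of these caps and a pure braid $\beta$ on $2b$ strands. Placing the last point at infinity on the bridge sphere, we may assume that the last strand has no crossings.

Take the closure of $\beta$. Whenever $i$ and $i+1$ are in the same block, add a $0$--framed circle around strands $i$ and $i+1$, above $\beta$ if $i$ is odd and below $\beta$ if $i$ is even. There are $2b-m$ circles. At each circle in turn, slide one of the two components passing through it over the other, and cancel the second component against the circle. This performs a band sum, and the band sums together produce the given link. Any framing of the link can be obtained by adjusting the framing of the first strand in each block.

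We may therefore give the last strand framing $0$. It is a meridian of the last circle, so these two can be cancelled from the diagram at the outset. This leaves $2b-1$ strands and $2b-m-1$ circles. Replace each circle by a new strand that runs behind the old ones, at its own depth, and sends a finger forward to follow the circle. Retracting the closures of the new strands, deepest first, shows that the link is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Lemmas~\ref{three} and~\ref{plat} give $\bn(\xi)\leq 4b-m+2\leq 4b+1$. Conversely, $M$ is surgery on the closure of a pure braid with $\bn(\xi)-1\geq1$ strands, and this link has bridge number $\bn(\xi)-1$.
\end{proof}

A linear chain of $\ell$ unknots is the closure of a pure $\ell$--braid, so Lemma~\ref{three} also gives the upper bound in Theorem~\ref{B}.

\section{Regluing along planar surfaces}\label{temp}

For the lower bound we need a class of descriptions that is wider than planar open books and suited to induction.

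\begin{Def}
A template $(Y,Z)$ is a compact oriented 3--manifold $Y$ whose boundary is a possibly empty union of tori, together with a finite disjoint union $Z=\bigsqcup Z_j$ of compact connected planar surfaces in its interior, each with at least four boundary components. Given a mapping class $\phi$ of $Z$ and a slope on each torus, written $r$, let $Y(\phi,r)$ be the result of cutting along $Z$, regluing by $\phi$, and filling along $r$.

The template carries a sequence of lens spaces $L_i$ if each $L_i$ is a connected summand of a component of some $M_i=Y(\phi_i,r_i)$, where the slopes $r_i$ stay in bounded subsets of the Farey graphs.
\end{Def}

We could allow components of $Z$ with at most three boundary circles. Their mapping classes are products of boundary twists, and any power of a Dehn twist is a surgery whose slope is adjacent to the surface framing. So such components can always be traded for boundary tori.

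\begin{Thm}\label{carry}
A sequence of lens spaces carried by a template has bounded length.
\end{Thm}

The proof ends in Section~\ref{lens}. Define the {\em complexity} of a template to be $(\dots,z_5,z_4,|\partial Y|)$, ordered lexicographically, where $z_k$ counts the components of $Z$ with $k$ boundary circles. This is a well-ordering. Suppose that the theorem is false, and fix a template of least complexity carrying a sequence with $\ell(L_i)\to\infty$. We pass to subsequences freely. Statements about $M_i$ are meant for large $i$, and ``bounded'' means bounded independently of $i$.

\subsection{First reductions}
Let $K$ be $Y$ cut along $Z$, and put $C=\partial Z$. Each $Z_j$ leaves two {\em sides} $Z_j^\pm$ in $\partial K$, which meet along $\partial Z_j$. We recover $M_i$ from $K$ by filling the tori and inserting $Z\times[0,1]$, with $\partial Z\times[0,1]$ collapsed onto $C$. A homeomorphism of $K$ that is the identity near $C$ and preserves each torus changes $(\phi_i,r_i)$ without changing $M_i$.

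\begin{Lem}\label{first}
We may assume the following.
\begin{enumerate}
\item $Y$ is connected and $K$ is irreducible.
\item On each torus the slopes $r_i$ are pairwise distinct.
\item If $c$ is a component of $C$, then the lens space summands of the surgeries on $c\subset M_i$, with the framing given by $Z$, have bounded length.
\item No component of $C$ bounds a disk in $K$.
\end{enumerate}
\end{Lem}

\begin{proof}
Cutting $K$ along spheres and capping off preserves the lens space summands of $M_i$. Doing this, and keeping one component of $Y$, does not increase complexity. This gives (1). If a slope recurred infinitely often we could fill along it and lower the complexity, which gives (2). In (3) the surgered manifolds come from the template in which $Y$ is surgered along $c$ and $Z$ is capped off along $c$, and this template has lower complexity. If $c$ bounded a disk in $K$, that surgery would give $M_i\#S^1\times S^2$, contrary to (3).
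\end{proof}

Compress the sides in $K$, away from $C$, until they become an incompressible surface $S$. By (4), no component of $S$ is a disk. The compressions of $Z_j^\pm$ form a compression body $Q_j^\pm$. An essential curve in $Z_j^\pm$ that bounds a disk in $Q_j^\pm$ is a {\em meridian}. An incompressible side is itself a component of $S$. Let $W$ be the part of $K$ outside the compression bodies, and put
\[
B_j=Q_j^-\cup (Z_j\times[0,1])\cup Q_j^+\subset M_i.
\]
We do not regard components of $S$ as joined to one another along $C$.

We now use the characteristic decomposition \cite{JS,Joh} and hyperbolization \cite{Mo}. Equivalently, remove a neighborhood of $C$ from $W$, double along $S$, and take the geometric decomposition of the double. This cuts $W$, along incompressible tori and essential annuli with boundary in $S$, into {\em pieces} of three kinds:
\begin{itemize}
\item $I$--bundles over surfaces with $\chi<0$, with horizontal boundary in $S$;
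\item Seifert manifolds meeting $S$ in fibered annuli, or not at all;
\item finite volume hyperbolic manifolds, whose intersection with $S$ is totally geodesic and whose remaining boundary consists of cusps.
\end{itemize}
Call a map of an annulus into $W$, with ends in $S\cup\partial Y$, {\em essential} if it is $\pi_1$--injective and a spanning arc is not homotopic, relative to its endpoints, into $S\cup\partial Y$. The enclosing property says that an end of such an annulus is homotopic in $S\cup\partial Y$ into an $I$--bundle or Seifert piece, or to a multiple of a boundary curve of $S$ or of a decomposing annulus. In a Seifert piece that meets $S$, the end is a multiple of the fiber.

Among templates of least complexity satisfying Lemma~\ref{first}, we choose one, together with its compression bodies, that has the fewest pieces. A piece is {\em outer} if it meets $S$, and {\em inner} otherwise. A torus of $\partial Y$ is outer or inner according to its piece. Let $W_i$ be $W$ with the inner tori filled along $r_i$.

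\begin{Lem}\label{fill}
The surface $Z$ is not empty. Each component of the union of the outer pieces is $\pi_1$--injective in $W_i$. If an outer torus lies in a Seifert piece with fiber $\lambda$, then $\Delta(r_i,\lambda)\to\infty$.
\end{Lem}

\begin{proof}
The slopes are distinct, so inner Seifert pieces stay Seifert after filling, and inner hyperbolic pieces stay hyperbolic by Thurston's theorem \cite{Th}. A filled inner piece with boundary is therefore irreducible, and its boundary is incompressible unless it is a solid torus.

Suppose that it is a solid torus for infinitely many $i$. Then the piece contains a torus of $\partial Y$. By Section~\ref{ob}, the meridians of these solid tori stay at bounded distance from the fiber, because a singular fiber is either one of the piece or the core of a filling. Delete the piece and use these meridians as filling slopes. This does not increase the complexity and lowers the number of pieces, a contradiction. The second assertion follows.

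Suppose that $Z$ is empty, so that $\partial Y$ is not. If there is a decomposing torus, then $M_i$ is irreducible and toroidal. If $Y$ is hyperbolic, so is $M_i$. Neither has a lens space summand. Hence $Y$ is Seifert fibered and $M_i=L_i$. A Seifert fibration of a lens space has base $\mathbb{R}P^2$, or base $S^2$ with at most two singular fibers. In the first case $L_i$ contains a Klein bottle, so it is $L(4k,2k\pm1)$ by \cite{BW} and has length at most three. In the second case $L_i$ is a union of two fibered solid tori whose meridians are at bounded distance from the fiber. Both cases contradict $\ell(L_i)\to\infty$.

Finally, an outer torus in a Seifert piece is joined to $S$ by a vertical annulus. Twisting along it is a homeomorphism of $W$ that extends over the compression bodies. If $\Delta(r_i,\lambda)$ were bounded on a subsequence, such twists would make the slopes on this torus constant on a further subsequence. We could then lower the complexity.
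\end{proof}

\subsection{The sides}
Call an incompressible side {\em rigid} if it contains a non-peripheral boundary curve of a decomposing annulus, or if it lies, up to boundary collars, in a hyperbolic piece. Any other incompressible side is, up to collars, a horizontal boundary component of an $I$--bundle piece $J$. If $J$ is a twisted bundle we call the side {\em twisted}, and write $\sigma$ for the involution of $Z_j$ that exchanges the ends of the fibers.

Suppose that $J$ is a product. Every mapping class of the side extends over $J$, then over $W$ by the identity, and then over the compression bodies. If the other end of $J$ came from some $Z_{j'}$ with $j'\neq j$, we could use this to make $\phi_i$ trivial on $Z_j$ and delete $Z_j$ from the template. So the other end lies in a component of $S$ coming from the opposite side of $Z_j$. That component has at least as many boundary circles as $Z_j$, while compression lowers this number. Hence the other end is the whole opposite side, up to collars. In this case we call $Z_j$ {\em fibered}, and write $\sigma$ for the return map of $Z_j$ through $J$. It is $\phi_i$ composed with a fixed homeomorphism.

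From now on $J$ denotes only the bundles of twisted sides and of fibered components, shrunk slightly so that they miss $C$.

\begin{Lem}\label{R}
There is a compact two-sided surface $R$ in the union of the outer pieces, independent of $i$ and disjoint from $C$ and the bundles $J$, whose boundary consists of essential curves in $S\cup\partial Y$, such that:
\begin{enumerate}
\item no essential arc of $R$ is homotopic in $W$, relative to its endpoints, into $S\cup\partial Y$;
\item $\partial R$ has a non-peripheral component on each rigid side;
\item $\partial R$ meets each outer torus, in a slope $\rho$ with $\Delta(r_i,\rho)\to\infty$;
\item each end of an essential annulus can be homotoped in $S\cup\partial Y$ off $\partial R$.
\end{enumerate}
\end{Lem}

\begin{proof}
Start with the decomposing annuli that have a non-peripheral boundary curve on a rigid side. Add disjoint vertical annuli joining the outer tori in Seifert pieces to $S$. These satisfy (3) by Lemma~\ref{fill}.

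Now let $P$ be an outer hyperbolic piece. Choose a non-peripheral simple closed curve $\gamma$ on each rigid side that lies in $P$ up to collars. On each torus of $\partial Y$ in $P$, choose a slope $\lambda$ such that $\Delta(r_i,\rho)\to\infty$ for all $\rho\neq\lambda$. This is possible on a subsequence, since only finitely many slopes have bounded intersection with two given slopes. If there are no such sides or tori, we add nothing in $P$.

Otherwise, double $P$ along its geodesic boundary and drill out the geodesics $\gamma$. The result is a finite volume hyperbolic manifold containing a copy of $P$. Choose one slope on each cusp, using the curves $\gamma$ and $\lambda$ on the cusps where they lie. The squared traces of these slopes give a finite-to-one map from a neighborhood of the complete structure, in the character variety, onto a neighborhood of $(4,\dots,4)$; see \cite{Th,NZ}. So there is an algebraic curve of characters on which all the $\gamma$ and $\lambda$ have the same nonconstant squared trace, while the other cusps stay parabolic.

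By Culler and Shalen \cite{CS}, an ideal point of this curve gives an action on a tree in which an element has a fixed point exactly when its trace is finite there. Use an ideal point where the common trace has a pole, and restrict the action to $\pi_1(P)$. We can choose a dual surface in $P$ that misses $C$ and the decomposing annuli and tori. Compressions, and boundary compressions along $S\cup\partial Y$, are realized by homotopies of the equivariant map to the tree. So we may assume that the surface admits neither and has no disk components. No $\gamma$ or $\lambda$ can be homotoped off it. Adding these surfaces to $R$ gives (2) and (3).

The loop theorem, applied in the double of $P$, gives (1) within $P$. It persists in $W$ because the decomposing annuli and tori are essential. For the annuli in $R$, (1) is clear. Finally, every curve of $\partial R$ bounds a decomposing annulus, is a fiber of a Seifert piece, or lies in a hyperbolic piece. So (4) follows from the enclosing property.
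\end{proof}

Fix a constant $D$. To each side of a non-fibered $Z_j$ we assign a set $\D_j^\pm$ of vertices of the arc and curve graph:
\begin{itemize}
\item for a compressible side, its meridians;
\item for a rigid side, one non-peripheral component of $\partial R$;
\item for a twisted side, all $x$ with $\iota(x,\sigma x)\leq D$.
\end{itemize}
We compare the two sides through $Z_j\times[0,1]\subset M_i$.

\begin{Lem}\label{far}
If $Z_j$ is not fibered, then $d(\D_j^-,\D_j^+)\to\infty$ for every choice of $D$. If $Z_j$ is fibered, then $\min_x d(x,\sigma x)\to\infty$.
\end{Lem}

\begin{proof}
Each $\D_j^\pm$ lies in finitely many orbits of the homeomorphisms of $K$ that are the identity on the rest of $\partial K$. Indeed, a meridian disk cuts $Q_j^\pm$ into two compression bodies, and these are determined, relative to $S$, by the partition of the components of $S\cap Q_j^\pm$. On a twisted side, the vertices in question project to arcs and curves with boundedly many double points in the base of $J$. There are finitely many of those up to homeomorphisms of the base fixing its boundary, and such homeomorphisms lift to $J$. In the fibered case, homeomorphisms of $J$ conjugate $\sigma$ by an arbitrary mapping class.

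So if the lemma fails, we may arrange that $d(x,\phi_iy)$ is bounded for fixed vertices $x$ and $y$. Follow a path of bounded length from $x$ to $\phi_iy$, using the finiteness of the number of orbits of edges. On a subsequence this gives
\[
\phi_i|_{Z_j}=g_0\psi_{1,i}\,g_1\cdots\psi_{k,i}\,g_k,
\]
where $k$ and the $g_a$ are fixed, and $\psi_{a,i}$ stabilizes a fixed vertex $x_a$.

Up to boundary twists, $\psi_{a,i}$ is supported in the complement of $x_a$. Each component of that complement has fewer boundary circles than $Z_j$. Replace $Z_j$ by these components and by boundary annuli, placed at parallel levels, and absorb the regluings $g_a$ into $Y$. The new template carries the $L_i$ and has lower complexity.
\end{proof}

\section{Thin position}\label{thin}

We will contradict Lemma~\ref{far} by intersecting everything with a sphere or torus. In this section only, collapse each bundle $J$ onto its middle surface $N$. This does not change $M_i$. Choose one meridian disk for each compressible side. Let $\Gamma$ consist of the boundaries of these disks, the curves $\partial N$, and the curves $\partial R\cap S$. Let $U$ be the union of the cores of the solid tori filling the outer tori, and consider the link
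\[
\Lambda=C\cup U\cup\Gamma\subset M_i .
\]
Write $Z_t=Z\times\{t\}$. Given $0=t_0<t_1<\dots<t_k=1$, the {\em sheets} are the chosen meridian disks and the components of $R$, of $S\setminus\Gamma$, and of $Z_{t_1},\dots,Z_{t_{k-1}}$. They are disjoint, properly embedded surfaces in the exterior of $\Lambda$. They meet every boundary torus of that exterior, in a slope other than the meridian.

\begin{Lem}\label{position}
There are numbers $t_a$ as above, with $k\geq4$, and a sphere or torus $F\subset M_i$ that meets $C$ and is transverse to $\Lambda$, the sheets and the sides, with the following properties.
\begin{enumerate}
\item Every arc in which $F$ meets a sheet is essential in that sheet, except possibly for arcs with both ends on one {\em exceptional} component of $\Lambda$. This component meets $F$ in two points and is not in $C$.
\item Viewed in $Z_j$, the intersections of $F$ with the levels $t_a$ and $t_{a+1}$ agree up to isotopy outside at most two small disks. In each disk, each intersection consists of at most two arcs and a circle. If one of the two levels is a side, the disks miss $\Gamma$.
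\end{enumerate}
\end{Lem}

\begin{proof}
Let $L^\circ\subset M_i$ be a copy of $L_i$ minus an open ball. Take a Morse function $h\colon L^\circ\to[0,1]$ with $h^{-1}(1)=\partial L^\circ$ and one critical point of each index $0$, $1$, $2$. Its regular levels $F_s$ are spheres and Heegaard tori of $L_i$. We regard $M_i\setminus L^\circ$ as lying above all levels.

For $\Lambda$ in general position, the critical values of $h|_\Lambda$ cut $[0,1]$ into intervals. Give each interval the weight
\[
\bigl(|F_s\cap C|,\ |F_s\cap(U\cup\Gamma)|\bigr),
\]
ordered lexicographically. By an ambient isotopy of $\Lambda$, minimize first the largest weight, and then the number of intervals having that weight. Let $I$ be one of those intervals. Its levels meet $C$, for otherwise $L^\circ$ would survive surgery on $C$, contrary to Lemma~\ref{first}(3). The lower end of $I$ is a minimum of $\Lambda$. The upper end is a maximum of $\Lambda$, or is $1$.

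For $s\in I$, an outermost inessential arc of intersection of $F_s$ with a sheet cuts off a disk, which may contain circles of intersection. The rest of the boundary of this disk runs along an arc of $\Lambda\setminus F_s$. Call the disk {\em upper} or {\em lower} according to the side of $F_s$ on which this arc of $\Lambda$ lies. We make two observations, following \cite{Ga}.

First, disjoint upper and lower disks at one level, lying in sheets or in parallel copies of sheets, must run along arcs of $\Lambda$ with the same two endpoints. Otherwise, move both arcs across the disks into $F_s$ and perturb. Every level of $I$ loses at least two points and no level gains any, which contradicts minimality. Second, if $1\in I$ there is no lower disk at level $1$, since its arc could be pushed out of $L^\circ$.

Next we choose the $t_a$, one of which will be $\frac12$. Rotate the sheets about $\Lambda$ so that $Z_{1/2}$, or a sheet not depending on the $t_a$, contains a lower disk just above the minimum that bounds $I$. Arrange an upper disk just below the maximum in the same way, if there is a maximum. Let $I'\subset I$ be the compact interval running from the first of these levels to the second, or to $1$.

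By general position, the restrictions of $h$ to the $Z_t$ form a generic one-parameter family of functions. Each of their level sets then contains at most two critical points, which are nondegenerate or of birth-death type. On a twisted side the two may be the preimages of one point of $N$. Level sets with nearby parameters $(s,t)$ agree outside small disks about these points. On a side the disks miss $\Gamma$, because $\Gamma$ is transverse to the levels in $I'$. By compactness of $I'\times[0,1]$, any sufficiently fine partition satisfies (2) for all $s\in I'$. Choose it so that the tangencies of the levels with the sheets, and the critical points of $h$, occur at distinct heights.

The finitely many non-generic levels divide $I'$ into subintervals. If one of them has neither an upper nor a lower disk, take $F$ in it. Otherwise the first subinterval has a lower disk and the last has an upper disk. Then either some subinterval has disks of both kinds, or a subinterval with a lower disk and one with an upper disk are separated by a single tangency with a sheet. In the latter case, push that sheet slightly to either side at the critical level. This realizes both patterns of intersection at one level, in disjoint parallel copies.

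In either case the first observation applies to every pair consisting of an upper and a lower disk. So all these disks run along a single component $c$ of $\Lambda$, which meets the levels of $I$ twice. Take $F$ in one of the subintervals concerned. An inessential arc in a sheet encloses an outermost one, so its ends lie on $c$.

It remains to show that $c\not\subset C$. Suppose otherwise. An upper and a lower disk move $c$ onto a simple closed curve $c^*$ in a regular level. They lie in two disjoint copies of sheets, which leave $c$ along the framing given by $Z$ and divide a neighborhood of $c$ into two sectors. Push $c$ and both disks into one sector. The displaced disks move the push-off of $c$ onto a parallel copy of $c^*$ in the level. Thus the framing given by $Z$ is the surface framing of $c^*$.

If $c^*$ bounds a disk in the level, the surgery of Lemma~\ref{first}(3) gives $M_i\#S^1\times S^2$. Otherwise $c^*$ has some slope $\lambda$ on a Heegaard torus of $L_i$. The surgery then replaces $L_i$ by the connected sum of the two genus one manifolds with meridians $(\mu_1,\lambda)$ and $(\lambda,\mu_2)$, where $\mu_1,\mu_2$ are the meridians of $L_i$. One of these has length at least $\ell(L_i)/2$. Both cases contradict Lemma~\ref{first}(3).
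\end{proof}

Now restore the bundles $J$, so thin that $F$ meets them in unions of fibers. At most four points of $F\cap S$ come from the exceptional component. We call them {\em exceptional points}.

\section{Lens spaces}\label{lens}

We keep the surface $F\subset M_i$. A {\em cap} is a disk in $F\setminus(C\cup U)$ that is bounded by a circle of $F\cap S$ essential in $S$, and contains no other such circle. Let $m$ be the number of caps, and put
\[
n=|F\cap C|+|F\cap U|+m\geq2 .
\]
We have no bound on $n$, so we will work with averages. The constants in the notation $O(\cdot)$ are independent of $i$.

Suppose that the interior of a disk in $F\setminus(C\cup U)$ meets $S$, or some $Z_t$, only in circles inessential in that surface. Replace the subdisks bounded by the outermost circles with disks in the surface. The result is a null-homotopy of the boundary that does not cross the surface. We call this {\em cleaning} the disk.

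\subsection{Intersections with the sides}

\begin{Lem}\label{count}
Let $\Sigma$ be a rigid side, or an outer torus whose filling core is not exceptional. Any $p$ components of $F\cap\Sigma$ meet $\partial R$ in $O(n+p)$ points altogether.
\end{Lem}

\begin{proof}
Remove from $F$ the meridian disks about the points of $F\cap U$. Cut what remains along the arcs of $F\cap S$, which join up at $F\cap C$ to form closed curves. Also cut along those circles of $F\cap S$ that are essential in $S$ or contain an exceptional point. The other circles miss $\Gamma$, by Lemma~\ref{position}(1). On the boundaries of the resulting surfaces $G$, mark the points of $C$ and the exceptional points. There are $O(n)$ marks. The sum of the $\chi(G)$ is at least $-n$, and a disk $G$ without marks is a cap. Hence $\sum_G|\chi(G)|=O(n)$.

Consider the arcs of $F\cap R$ with an end on the given components. Discard the at most two that end at an exceptional point. The others are essential in $R$, and they lie in at most $p$ of the surfaces $G$. None of them cuts an unmarked disk off $G$. Indeed, cleaning such a disk would homotope the arc into $S\cup\partial Y$ within $W_i$, hence within $W$ by Lemma~\ref{fill}, contrary to Lemma~\ref{R}(1).

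In a surface $G$ with $\mu$ marks, such arcs fall into at most $2\mu+3(1-\chi(G))$ families, in which consecutive arcs bound unmarked rectangles. So there are $O(n+p)$ families, and it suffices to bound the size of each.

Let $x_1,\dots,x_q$ be a family, oriented so that the initial points are consecutive along an unmarked segment $\tau$ of one of the given components. By cleaning, the boundary of each rectangle is null-homotopic in $W$. So the union of these boundaries lifts to the universal cover of $W$. The lifts $\tilde x_a$ all run from one component $\tilde\Sigma$ of the preimage of $S\cup\partial Y$ to another, $\tilde\Sigma'$. These two are different by Lemma~\ref{R}(1). Let $H$ be the group of deck transformations preserving both.

The lines covering $\partial R$ in $\tilde\Sigma$ are dual to the edges of a tree. A nontrivial element of $H$ defines an essential annulus, so it fixes a point of this tree by Lemma~\ref{R}(4). Hence every finitely generated subgroup of $H$ fixes a point \cite[I.6.5]{Se}. The lift of $\tau$ follows a geodesic in the tree. On a side this is because backtracking would give an inessential arc in a sheet, and on a torus it is because all the curves are straight.

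Suppose that $x_a$ and $x_b$ are isotopic in $R$ as oriented arcs. Lifting the isotopy shows that an element of $H$ takes the line through the initial point of $\tilde x_a$ to the line through that of $\tilde x_b$. Edges in one orbit of a group with a fixed point are equidistant from that point, so a geodesic contains at most two of them. Thus each isotopy class in $R$ contains at most two of the $x_a$. The number of classes of disjoint essential arcs in $R$ is bounded, so $q$ is bounded.
\end{proof}

By the {\em arcs next to} $Z_j^-$ or $Z_j^+$ we mean the arcs in which $F$ meets $Z_j\times\{t_1\}$ or $Z_j\times\{t_{k-1}\}$, respectively. They are essential, by Lemma~\ref{position}(1).

\begin{Lem}\label{ends}
If $D$ is large enough, independently of $i$, then the following hold.
\begin{enumerate}
\item Each arc next to a compressible side meets some meridian at most twice.
\item The arcs next to a rigid side meet $\partial R$ in $O(n)$ points altogether, up to isotopy.
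\item If $Z_j^\pm$ is twisted, then $\D_j^\pm$ contains the arcs next to it and the essential non-peripheral circles of $F\cap Z_j^\pm$.
\item If $Z_j$ is fibered, then arcs next to the two sides have bounded intersection number when the sides are identified through $J$.
\end{enumerate}
\end{Lem}

\begin{proof}
By Lemma~\ref{position}(2), outside two disks that miss $\Gamma$, the arcs next to a side $\Sigma$ run along the arcs of $F\cap\Sigma$ and boundedly many of its circles. Every arc in a disk is inessential, so $F$ meets the boundary of a chosen meridian disk at most twice. This proves (1), and Lemma~\ref{count} proves (2).

For (3) and (4), consider the collars $\Sigma\setminus J$. By Lemma~\ref{position}(1), each arc of $F$ in a collar either crosses from $J$ to $C$ or contains an exceptional point. So each arc or circle in the statement has boundedly many subarcs in the collars. Outside the collars and the small disks, it runs along the preimage of the embedded 1--manifold $F\cap N$, using each segment of that preimage at most once.

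The two objects to be compared are $x$ and $\sigma x$ in (3), and the two arcs in (4). They are therefore disjoint or parallel outside boundedly many subarcs lying in disks and collars. Any two such subarcs contribute a bounded number of intersections, since endpoints on $C$ may slide.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{carry}]
If a non-exceptional component of $U$ meets $F$ in $p$ points, then Lemma~\ref{count} gives $p\,\Delta(r_i,\rho)=O(n)$, where $\rho$ is the slope of $\partial R$. By Lemma~\ref{R}(3), $|F\cap U|\leq 2+n/3$ for large $i$. Since $|F\cap C|\geq2$, it follows that $|F\cap C|+m\geq n/3$.

Cleaning a cap gives a null-homotopy of its boundary in $W_i$ or in some $B_j$. The first is impossible, because $S$ is $\pi_1$--injective in $W_i$. Let $m_j$ be the number of caps belonging in this way to $B_j$, and put $n_j=|F\cap\partial Z_j|$. On a subsequence there are $j$ and $\delta>0$ such that $m_j\geq\delta n$ or $n_j\geq\delta n$.

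{\em Case 1: $m_j\geq\delta n$.} Then $S\cap B_j$ is compressible in $B_j$, so at least one side of $Z_j$ is compressible. If both are, then $Z_j$ is a Heegaard surface for $B_j$ relative to $C$, with two nontrivial compression bodies. By Casson and Gordon \cite[Lemma~1.1]{CG}, a compression of $S\cap B_j$ forces the two sides to have disjoint meridians. This contradicts Lemma~\ref{far}.

So exactly one side is compressible, say $Z_j^-$. Then $B_j$ is a compression body with positive boundary $Z_j^+$. The boundaries of the $m_j$ caps lie on $Z_j^+$ and belong to $\D_j^-$. If $Z_j^+$ is twisted, they also belong to $\D_j^+$ by Lemma~\ref{ends}(3). If it is rigid, one of them has bounded intersection with $\partial R$ by Lemma~\ref{count}. Either way Lemma~\ref{far} is contradicted.

{\em Case 2: $n_j\geq\delta n$.} The arcs of $F\cap(Z_j\times\{t_a\})$, for $0<a<k$, form a graph in $F$ with vertex set $F\cap\partial Z_j$. Each vertex meets exactly one arc from each level, and these occur around it in the order of the levels. In particular there are no loops.

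Puncture the faces of this graph at the remaining points of $C\cup U$, and once in each cap. Call a face {\em thin} if it is an unpunctured bigon. The sum of $\chi-\frac12(\text{number of corners})$ over the punctured faces is at least $-n$. A thin face contributes zero, and any other face contributes at most $-\frac16$ per corner. So at most $6n$ corners belong to faces that are not thin.

Combine this with Lemma~\ref{ends}, and average over the $n_j\geq\delta n$ vertices. We find a vertex whose arcs $x_1,\dots,x_{k-1}$ have two properties. First, only boundedly many of the corners between them are not thin. Second, if $Z_j$ is not fibered, then $x_1$ and $x_{k-1}$ are at bounded distance from $\D_j^-$ and $\D_j^+$, respectively. Also, $d(x_a,x_{a+1})$ is bounded by Lemma~\ref{position}(2).

The corners that are not thin break the sequence $x_a$ into boundedly many runs. The thin faces within a run form a bigon $E\subset F$. Its interior contains no point of $C\cup U$ and no cap, hence no circle essential in $S$.

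Suppose that $x_a$ is in this run and that $E$ contains a circle essential in $Z_{t_a}$. Clean the disk bounded by an innermost such circle, with respect to both $S$ and $Z_{t_a}$. By Dehn's lemma the circle is a meridian for one of the sides of $Z_j$. So $x_a$ is within distance one of $\D_j^-\cup\D_j^+$. On the other hand, suppose that $x_a$ and $x_b$ are in the run and that $E$ contains no essential circle at either of their levels. Cleaning the bigon between them gives a homotopy from $x_a$ to $x_b$ in $Z_j\times[t_a,t_b]$. So they are isotopic in $Z_j$.

Thus the sequence $x_1,\dots,x_{k-1}$ takes bounded steps, and it visits only boundedly many vertices that are not adjacent to a meridian. If $Z_j$ is not fibered, it follows that $d(\D_j^-,\D_j^+)$ is bounded. If $Z_j$ is fibered there are no meridians, so $d(x_1,x_{k-1})$ is bounded, and Lemma~\ref{ends}(4) then bounds $d(x_1,\sigma x_1)$. Both conclusions contradict Lemma~\ref{far}.
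\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The upper bound was proved in Section~\ref{planar}. Let $f(\ell)$ be the least number of binding components of a planar open book on a lens space of length at least $\ell$. All open books with a given planar page are obtained from the one with trivial monodromy by regluing along a page, so they come from a single template. By Theorem~\ref{carry}, the lens spaces among them have bounded length. Hence $f(\ell)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $\mu_1,\mu_2$ be the meridians of the Heegaard torus of $S^3$, and let $\lambda$ be a slope with $d(\lambda,\mu_1)=i\geq3$. Perform surgery on the torus knot of slope $\lambda$, with framing differing by one from the surface framing. With the appropriate sign, this gives the lens space $L_i$ with meridians $\mu_1$ and $t_\lambda(\mu_2)$.

Choose coordinates in which $\lambda=\infty$, so that $t_\lambda$ is a translation by $\pm1$. The adjacent slopes $\mu_1$ and $\mu_2$ lie strictly between the same consecutive integers. So every path in the Farey graph from $\mu_1$ to $t_\lambda(\mu_2)$ passes through $\infty$ or an integer. Hence $\ell(L_i)\geq i-1$. By Theorem~\ref{B}, $\bn(\xi_i)\to\infty$ for any overtwisted structures $\xi_i$ on the $L_i$.

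By Lyon \cite{Ly}, every compact connected orientable surface with boundary in $S^3$ lies in a fiber surface of a torus knot. Apply this to a once-punctured Heegaard torus. Regluing along that subsurface produces every lens space, so all lens spaces have open books with one and the same page. A negative stabilization of such an open book on $L_i$ supports an overtwisted $\xi_i$ of bounded norm.
\end{proof}

\section{Questions}

We have not shown that the constant in Theorem~\ref{A} is best possible. Surgeries on knots with bridge spheres of large distance are natural candidates for extremal examples.
\begin{quest}
Can the factor $4$ in Theorem~\ref{A} be lowered?
\end{quest}

Our argument says nothing about the growth of $f$.
\begin{quest}
Does Theorem~\ref{B} hold with a linear function $f$?
\end{quest}

The genus of $F$ enters in an essential way at the end of the proof of Lemma~\ref{position}, where a surgery splits a lens space in two. One would like a substitute for this step in higher genus.
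\begin{quest}
Suppose that a family of overtwisted contact manifolds has bounded binding number and bounded simplicial volume. Are the underlying manifolds all integral surgeries on finitely many links?
\end{quest}

\end{document}
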